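\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dashint}{\mathop{\rlap{$\,-$}\!\int}\nolimits}
\newcommand{\dashnorm}{\,\,\text{\bf--}\kern-.5em\|}
\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\loc{{\rm loc}}

\begin{document}

\title[Weak solutions by truncation of the drift]
{A short proof of weak existence and uniqueness for
It\^o's equations with VMO diffusion and Morrey drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's theorem on weak existence and on
conditional and unconditional weak uniqueness for It\^o's equations
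with VMO diffusion and drift in a mixed-norm Morrey class.
Only parabolic equations with bounded coefficients are solved.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $\delta\in(0,1]$, and write the points of $\bR^{d+1}$
as $z=(t,x)$, $t\in\bR$, $x\in\bR^{d}$. Let $b$ and $\sigma$ be Borel
functions on $\bR^{d+1}$. The values of $b$ are in $\bR^{d}$, and those
of $\sigma$ are symmetric $d\times d$ matrices with eigenvalues in
$[\delta,\delta^{-1}]$. Our subject is the equation
\begin{equation}\label{sde}
x_{s}=x+\int_{0}^{s}\sigma(z_{r})\,dw_{r}+\int_{0}^{s}b(z_{r})\,dr,
\qquad z_{s}=(t+s,x_{s}).
\end{equation}
A {\em solution starting at\/} $z$ is always a weak one: the filtered
probability space and the Wiener process $w_{s}$ come with it, and the
last integral converges absolutely (a.s.).

Suppose that $\sigma^{2}$ has small mean oscillation in $x$ and that $b$
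is small in a scale invariant Morrey norm with different powers of
summability in $x$ and $t$. Krylov \cite{Kr} proved that \eqref{sde}
then has a solution, that its law is unique in either of two classes of
solutions, and that for a range of exponents it is unique among all
solutions. He also showed that these laws form a strong Markov process.
These are Theorems 3.13, 3.8, and 3.16 of the April 2023 version of
\cite{Kr}, and we reprove them in full as Theorems \ref{thm exist},
\ref{thm unique}, and \ref{thm markov}. For example, if $c$ is small,
drifts with $|b|\leq c/|x|$ are allowed, and for $|b|\leq c/\sqrt{|t|}$
uniqueness is unconditional. The separate existence theorem for merely
measurable $\sigma$ in Section 2 of \cite{Kr} is not discussed here.

The argument in \cite{Kr} rests on two theories developed elsewhere.
One is the solvability of parabolic equations with singular drift in
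mixed-norm Morrey--Sobolev spaces \cite{KrPDE}, to which It\^o's formula
then has to be extended. The other is the theory of It\^o processes with
moderated drift \cite{KrMod}. The recent book \cite{KrBook} also bases
weak uniqueness on Morrey--Sobolev spaces. For constant $\sigma$,
existence and conditional uniqueness were obtained earlier by R\"ockner
and Zhao \cite{RZ} in critical Lebesgue spaces and by Kinzebulatov
\cite{Ki} in Morrey spaces. The proof in \cite{Ki} works with fractional
powers of the heat operator.

We use neither of the two theories. We cut $b$ off at level $n$ and
solve the resulting equation in an ordinary Sobolev space. Given
$\beta>1$, the gradient of the solution $u_{n}$ is at most
$Nn^{\beta-1}$, provided that the data are small enough. The term of
It\^o's formula that is lost in the truncation therefore satisfies
$$
|b|I_{|b|>n}|Du_{n}|\leq N|b|^{\beta}I_{|b|>n}.
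$$
By dominated convergence, the law is unique among the solutions along
which $|b|^{\beta}$ is integrable (a.s.). It remains to check that each
of the uniqueness hypotheses in \cite{Kr} implies this integrability.

Apart from textbook material we quote three facts, each stated where it
is used: the weighted $L_{p}$-estimate for equations {\em without
drift\/}, the Aleksandrov--Krylov estimate with unmixed norms, and
Gehring's lemma. None of them involves Morrey spaces.

Several ideas are borrowed. Truncating $b$, and using only one power of
summability, close to $1$ if necessary, come from \cite{Ki}. The
pointwise bound of the gradient is in the manner of Hedberg \cite{He}
and Adams \cite{Ad}, and the passage from $A_{1}$-weights to Morrey norms
goes back to Chiarenza and Frasca \cite{CF}. The first bound in
\eqref{key} is an unmixed case of the results of \cite{KrPDE}, which we
prove anew by these means. Lemma \ref{lem split} is a form of Nazarov's
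interpolation \cite{Na}. Lemma \ref{lem all} follows the idea of Fabes
and Stroock \cite{FS}, which was adapted to It\^o processes in
\cite{KrMod}. Deducing uniqueness from a resolvent is the method of
Stroock and Varadhan \cite{SV}. What we have not seen elsewhere is the
use of the second bound in \eqref{key} to prove uniqueness, and Lemma
\ref{lem ito}.

Section \ref{sec exist} contains the assumptions, the statement of the
bounds for $u_{n}$, and the existence theorem. Uniqueness and the Markov
property are treated in Section \ref{sec unique}. The bounds for $u_{n}$
are proved in Section \ref{sec pde}, which uses no probability.

Here is our notation. Put $\langle z\rangle=\sqrt{|t|}\vee|x|$. The balls
of the metric $\langle z-z'\rangle$ are the cylinders
$$
Q_{r}(z)=(t-r^{2},t+r^{2})\times B_{r}(x),\qquad Q_{r}=Q_{r}(0).
$$
A dashed integral is an average, and
$Mf(z)=\sup_{r>0}\dashint_{Q_{r}(z)}|f|$. The norm in $L_{p,q}$ is one
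of the following two, and the choice is made once and for all:
\begin{gather}
\Big(\int_{\bR}\Big(\int_{\bR^{d}}|f|^{p}\,dx\Big)^{q/p}dt\Big)^{1/q},
\label{norm1}\\
\Big(\int_{\bR^{d}}\Big(\int_{\bR}|f|^{q}\,dt\Big)^{p/q}dx\Big)^{1/p}.
\label{norm2}
\end{gather}
We write $L_{p}=L_{p,p}$,
$\dashnorm f\|_{L_{p,q}(Q)}=\|fI_{Q}\|_{L_{p,q}}/\|I_{Q}\|_{L_{p,q}}$, and
$$
\|f\|_{E_{p,q,\beta}}=\sup_{r\leq1,\,z}r^{\beta}
\dashnorm f\|_{L_{p,q}(Q_{r}(z))}.
$$
The Banach space $E^{1,2}_{p,q,\beta}$ consists of the $u$ for which the
sum of these norms of $u,Du,D^{2}u,\partial_{t}u$ is finite, where $D$
is the gradient in $x$. The upper halves of the cylinders are used in
\cite{Kr}, which changes such quantities only by bounded factors.
Finally, $a=\sigma^{2}/2$, $b_{n}=bI_{|b|\leq n}I_{Q_{n}}$ for $n\geq1$, and
$$
\cL_{0}=\partial_{t}+a^{ij}D_{ij},\qquad
\cL_{n}=\cL_{0}+b_{n}^{i}D_{i},\qquad \cL=\cL_{0}+b^{i}D_{i}.
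$$
The constants $N$ may vary from line to line. They never depend on $n$
or on the number $\varepsilon$ introduced below.

\section{Existence of solutions}\label{sec exist}

Fix numbers
$$
1<\beta_{0}'<\beta_{0}<2,\qquad p_{0},q_{0}\in(\beta_{0},\infty),\qquad
p=p_{0}/\beta_{0},\quad q=q_{0}/\beta_{0}.
$$
The following is assumed in the rest of the paper.

\begin{assumption}\label{ass}
There is $\rho_{0}\in(0,1]$ such that for all $r\leq\rho_{0}$ and
$z=(t,x)$
\begin{gather}
\dashint_{Q_{r}(z)}\Big|a(s,y)-\dashint_{B_{r}(x)}a(s,y')\,dy'\Big|
\,dyds\leq\theta,\label{vmo}\\
r\dashnorm b\|_{L_{p_{0},q_{0}}(Q_{r}(z))}\leq\varepsilon.\label{morrey}
\end{gather}
Here $\theta,\varepsilon\in(0,1]$ are small enough, depending only on
$d,\delta,p_{0},q_{0},\beta_{0},\beta_{0}'$.
\end{assumption}

Smallness is needed only in Lemma \ref{lem all} and in Theorem
\ref{thm pde}, which is applied with two values of $\beta$. Assumption
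\ref{ass} is the hypothesis of \cite{Kr}, with $\rho_{0}$ the smaller of
the two radii $\rho_{a},\rho_{b}$ used there. The thresholds in \cite{Kr}
are not explicit either; they are defined for $p,q>1$, and the one for
$b$ may also depend on $\rho_{a}$. We do not need the restriction
$d/p_{0}+2/q_{0}\geq1$ imposed there.

\begin{remark}\label{rem scale}
If $x_{s}$ is a solution and $r\leq\rho_{0}$, then $r^{-1}x_{r^{2}s}$
solves the equation with coefficients $\sigma(r^{2}t,rx)$ and
$rb(r^{2}t,rx)$. These satisfy Assumption \ref{ass} with $\rho_{0}=1$
and the same $\theta,\varepsilon$. A fixed dilation replaces the Morrey
norms with equivalent ones. So in all proofs we take $\rho_{0}=1$.
\end{remark}

Set $\kappa=p_{0}\wedge q_{0}\wedge2$, so that $\kappa>\beta_{0}$. For
$0<\beta<\kappa$ we use the unmixed norm
$$
[f]_{\beta}=\sup_{r\leq1,\,z}r^{\beta}
\dashnorm f\|_{L_{\kappa/\beta}(Q_{r}(z))}.
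$$
It decreases in $\beta$ and is at most $\sup|f|$. By H\"older's inequality
\begin{equation}\label{holder}
[f]_{\beta_{0}}\leq\|f\|_{E_{p,q,\beta_{0}}},\qquad
[f]_{1}\leq N\|f\|_{L_{d+3}},\qquad
\big[|b|^{\beta}\big]_{\beta}=[b]_{1}^{\beta}\leq\varepsilon^{\beta}.
\end{equation}
Let $W$ be the Sobolev space of $u$ with
$u,Du,D^{2}u,\partial_{t}u\in L_{d+3}$. For $u\in W$ the functions $u$
and $Du$ are bounded and H\"older continuous. The next theorem, proved
in Section \ref{sec pde}, is all we need to know about parabolic equations.

\begin{theorem}\label{thm pde}
Let $\rho_{0}=1$ and $1<\beta<\kappa$. Let $\theta,\varepsilon$ be small
enough and $\lambda$ large enough, depending only on
$d,\delta,\kappa,\beta$. Then for any $n\geq1$ and $f\in L_{d+3}$ there
is a unique $u_{n}\in W$ such that $\lambda u_{n}-\cL_{n}u_{n}=f$.
With $N=N(d,\delta,\kappa,\beta)$ we have
\begin{equation}\label{key}
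\sup|u_{n}|\leq N[f]_{\beta},\qquad
\sup|Du_{n}|\leq Nn^{\beta-1}\sup|f|.
\end{equation}
The functions $u_{n}$ corresponding to all $n$ and all such $f$ with
$|f|\leq1$ are equicontinuous.
\end{theorem}

We also use the Aleksandrov--Krylov estimate. For any solution of
\eqref{sde}, whatever the Borel drift is, any $T<\infty$, stopping times
$\gamma\leq\tau\leq\gamma+T$, and Borel $f,h\geq0$,
\begin{multline}\label{abp}
E\int_{\gamma}^{\tau}\big(f(z_{s})+h(x_{s})\big)\,ds\\
\leq N(d,\delta,T)\Big(P(\gamma<\infty)
+E\int_{\gamma}^{\tau}|b(z_{s})|\,ds\Big)
\big(\|f\|_{L_{d+1}}+\|h\|_{L_{d}(\bR^{d})}\big),
\end{multline}
where the integrals are zero if $\gamma=\infty$. This goes back to
\cite{Kr86}. It is Lemmas 4.1 and 4.2 of \cite{Kr20}, applied to the
process $x_{(s\vee\gamma)\wedge\tau}$, the filtration
$\cF_{s\vee\gamma}$, and the measure $P(\,\cdot\mid\gamma<\infty)$.

Stopping when $\langle z_{s}\rangle+\int_{0}^{s}|b(z_{r})|\,dr$ reaches
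a large level, we see from \eqref{abp} that $z_{s}$ spends no time in
sets of Lebesgue measure zero. With the same stopping, It\^o's formula
extends from $C_{0}^{\infty}$ to $W$, because convergence in $W$ implies
uniform convergence of $u$ and $Du$. Since $Du$ is bounded, for
{\em every\/} solution and every $u\in W$
\begin{equation}\label{ito}
e^{-\lambda s}u(z_{s})+\int_{0}^{s}e^{-\lambda r}
(\lambda u-\cL u)(z_{r})\,dr\quad\text{is a martingale.}
\end{equation}

\begin{theorem}\label{thm exist}
For every $z$ equation \eqref{sde} has a solution such that for all
$T<\infty$ and Borel $f\geq0$
\begin{equation}\label{krylov}
E\int_{0}^{T}f(z_{s})\,ds\leq N[f]_{\beta_{0}}
\leq N\|f\|_{E_{p,q,\beta_{0}}},
\end{equation}
where $N=N(d,\delta,p_{0},q_{0},\beta_{0},\rho_{0},T)$.
\end{theorem}

\begin{proof}
The equation with the bounded drift $b_{n}$ has a solution $x^{n}_{s}$
starting at $z$ (\cite[Theorem 2.6.1]{Kr80}). Apply \eqref{ito} to it,
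with $\cL_{n}$ in place of $\cL$ and with $u_{n}$ from Theorem
\ref{thm pde} for $\beta=\beta_{0}$. The first bound in \eqref{key}
gives \eqref{krylov} for $x^{n}_{\cdot}$, first for bounded $f$ with
compact support and then for all $f\geq0$ by monotone convergence.
In particular, by \eqref{holder},
\begin{equation}\label{moment}
E\int_{0}^{T}|b(z^{n}_{s})|^{\beta_{0}}\,ds\leq N.
\end{equation}
Thus the drift terms are bounded in probability in
$C^{1-1/\beta_{0}}[0,T]$. As $\sigma$ is bounded, the laws of
$x^{n}_{\cdot}$ are tight. Along a subsequence they converge to the law
of a continuous process $x_{\cdot}$.

The bound $E\int_{0}^{T}|f(z^{n}_{s})|\,ds\leq N\|f\|_{L_{d+3}}$ passes
to the limit for continuous $f$ with compact support, and hence holds
for $x_{\cdot}$ and all Borel $f$. By the density of continuous
functions, for any $f\in L_{d+3}$, $s<s'$, and bounded continuous
functional $\Phi$,
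\begin{equation}\label{limit}
E\Phi(x^{n}_{\cdot})\int_{s}^{s'}f(z^{n}_{r})\,dr\to
E\Phi(x_{\cdot})\int_{s}^{s'}f(z_{r})\,dr.
\end{equation}
Taking $\Phi=1$ and using monotone convergence again, we obtain
\eqref{krylov} and \eqref{moment} for $x_{\cdot}$.

Now let $v\in C_{0}^{\infty}(\bR^{d+1})$ and let $\Phi$ depend only on
the path up to time $s$. Then
$$
E\Phi(x^{n}_{\cdot})\Big(v(z^{n}_{s'})-v(z^{n}_{s})
-\int_{s}^{s'}\cL_{n}v(z^{n}_{r})\,dr\Big)=0.
$$
If $m\leq n$ and $Q_{m}$ contains the support of $v$, both
$|\cL_{n}v-\cL_{m}v|$ and $|\cL v-\cL_{m}v|$ are at most
$m^{1-\beta_{0}}|b|^{\beta_{0}}\sup|Dv|$. Let $n\to\infty$ using
\eqref{limit} with $f=\cL_{m}v$, and then let $m\to\infty$ using
\eqref{moment}. We get the same identity for $x_{\cdot}$ and $\cL$.
So $x_{\cdot}$ solves the martingale problem for $\cL$, and therefore
satisfies \eqref{sde} with some Wiener process
(\cite[Proposition 5.4.6]{KS}).
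\end{proof}

\section{Weak uniqueness and the strong Markov property}\label{sec unique}

For each $z$ choose a solution as in Theorem \ref{thm exist}, and let
$P_{z}$ be the law of $z_{\cdot}$ on $C([0,\infty),\bR^{d+1})$. For any
solution starting at $z$, let $\tau_{R}$ be the first exit time of
$z_{s}$ from $Q_{R}(z)$. Unconditional uniqueness will hold when
\begin{equation}\label{range}
\frac{d}{p_{0}}+\frac{1}{q_{0}}\leq1\quad\text{and}\quad
\begin{cases}
\text{either $p_{0}\geq q_{0}$ and the norm is \eqref{norm1},}\\
\text{or $p_{0}\leq q_{0}$ and the norm is \eqref{norm2}.}
\end{cases}
\end{equation}

\begin{theorem}\label{thm unique}
{\rm(i)} If \eqref{range} holds, every solution starting at $z$ has the
law $P_{z}$.

{\rm(ii)} In general, a solution starting at $z$ has the law $P_{z}$ if
it has one of the following properties.

{\rm(a)} For each $R$ there is $N$ such that
$E\int_{0}^{\tau_{R}}f(z_{s})\,ds\leq N\|f\|_{E_{p,q,\beta_{0}}}$ for all
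Borel $f\geq0$.

{\rm(b)} For each $R$ and $u\in E^{1,2}_{p,q,\beta_{0}'}$, (a.s.) for all
$s\leq\tau_{R}$,
$$
u(z_{s})=u(z)+\int_{0}^{s}(\sigma^{ik}D_{i}u)(z_{r})\,dw^{k}_{r}
+\int_{0}^{s}\cL u(z_{r})\,dr.
$$
\end{theorem}

All three cases are reduced to the property
\begin{equation}\label{regular}
\int_{0}^{T}|b(z_{s})|^{\beta}\,ds<\infty\quad\text{(a.s.) for all }T<\infty.
\end{equation}
If \eqref{range} holds, put $\beta_{1}=\beta_{0}'\wedge\nu$, where
$\nu=\nu(d,\delta,p_{0},q_{0})>1$ comes from Lemma \ref{lem all}, whose
proof does not use Theorem \ref{thm pde}. Otherwise put
$\beta_{1}=\beta_{0}'$. Call a solution {\em regular\/} if it satisfies
\eqref{regular} with $\beta=\beta_{1}$. Since
$|b|^{\beta_{0}}\in E_{p,q,\beta_{0}}$, solutions with property (a) are
regular. This includes those of Theorem \ref{thm exist}.

\begin{lemma}\label{lem regular}
A regular solution starting at $z$ has the law $P_{z}$. Moreover, let
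$g$ be continuous with compact support in $\bR^{d+1}$ and let $s\geq0$.
Then $E_{z}g(z_{s})$ is Borel in $z$, and for any regular solution and
finite stopping time $\tau$
\begin{equation}\label{markov}
E\{g(z_{\tau+s})\mid\cF_{\tau}\}=E_{z_{\tau}}g(z_{s})\quad\text{(a.s.)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be bounded and Borel with compact support, and take $\lambda$
and $u_{n}$ from Theorem \ref{thm pde} with $\beta=\beta_{1}$. A
subsequence of $u_{n}$ converges locally uniformly to a bounded
continuous function $u$. It is chosen without reference to any solution.

Take a regular solution starting at any point $z=(t,x)$. Let
$\gamma_{R}$ be the first time when
$\langle z_{s}\rangle+\int_{0}^{s}|b(z_{r})|^{\beta}\,dr\geq R$, so that
$\gamma_{R}\to\infty$ as $R\to\infty$. For $n>R$ the second bound in
\eqref{key} gives, almost everywhere in $Q_{R}$,
$$
|\lambda u_{n}-\cL u_{n}-f|\leq|b|I_{|b|>n}|Du_{n}|
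\leq N|b|^{\beta}I_{|b|>n}\sup|f|.
$$
The integral of the right-hand side along the path up to time
$\gamma_{R}$ is at most $NR\sup|f|$ and tends to zero as $n\to\infty$.
Passing to the limit in \eqref{ito}, we find that
$$
e^{-\lambda s}u(z_{s})+\int_{0}^{s}e^{-\lambda r}f(z_{r})\,dr,
$$
stopped at $\gamma_{R}$, is a martingale. This process is bounded, so it
is itself a martingale. By optional stopping,
\begin{equation}\label{resolvent}
E\Big\{\int_{0}^{\infty}e^{-\lambda s}f(z_{\tau+s})\,ds\,\Big|\,
\cF_{\tau}\Big\}=u(z_{\tau}).
\end{equation}
In particular,
$u(z)=R_{\lambda}f(z):=E_{z}\int_{0}^{\infty}e^{-\lambda s}f(z_{s})\,ds$
for all $z$.

Now take $T\in\bR$ and $f(t,x)=jI_{(T,T+1/j)}(t)g(t,x)$, and let
$j\to\infty$. For $t\leq T$ the function $e^{\lambda(T-t)}u(z)$ tends to
$H_{T}(z):=E_{z}g(z_{T-t})$, which is therefore Borel. Equation
\eqref{resolvent} becomes
$$
E\{g(z_{T-t})\mid\cF_{\tau}\}=H_{T}(z_{\tau})\quad\text{on }
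\{t+\tau\leq T\}.
$$
Both $g(z_{T-t})$ and $H_{T}$ are continuous in $T$. Hence
$E_{z}g(z_{s})=H_{t+s}(z)$ is Borel, and we may substitute for $T$ the
$\cF_{\tau}$-measurable variable $t+\tau+s$, approximating it from above
by discrete ones. This gives \eqref{markov}. With nonrandom $\tau$,
\eqref{markov} determines all finite-dimensional distributions by
induction.
\end{proof}

\begin{lemma}\label{lem ito}
Property {\rm(b)} implies \eqref{regular} with $\beta=\beta_{0}'$.
\end{lemma}

\begin{proof}
Fix $R$. We only use the existence of the last integral in (b). It means
that $u\mapsto\cL u(z_{\cdot})I_{(0,\tau_{R})}$ maps
$E^{1,2}_{p,q,\beta_{0}'}$ into the space of $L_{1}(0,R^{2})$-valued
random variables, which is a complete metric space under convergence in
probability. We allow complex-valued $u$. The map has closed graph:
if $u_{j}\to u$, then $\cL u_{j}\to\cL u$ almost everywhere along a
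subsequence, and $z_{s}$ spends no time in null sets. So the map is
continuous, and
$$
\eta(K):=\sup_{\|u\|\leq2}
P\Big(\int_{0}^{\tau_{R}}|\cL u(z_{s})|\,ds>K\Big)\to0
\quad\text{as }K\to\infty.
$$
Let $\phi\in C_{0}^{\infty}(\bR^{d+1})$ and
$\|\phi\|_{E_{p,q,\beta_{0}'}}\leq1$. For large $j$ the functions
$v_{j}=j^{-1}e^{{\rm i}jt}\phi$ have $\|v_{j}\|\leq2$, and
$|\cL v_{j}|\geq|\phi|-j^{-1}|\cL\phi|$. Letting $j\to\infty$ gives
$$
P\Big(\int_{0}^{\tau_{R}}|\phi(z_{s})|\,ds>K\Big)\leq\eta(K).
$$
By \eqref{morrey} and H\"older's inequality, the
$E_{p,q,\beta_{0}'}$-norm of $f=|b|^{\beta_{0}'}I_{Q_{R}(z)}$ is at most
$1$. The same is true of the mollifications of $f$, which converge to
$f$ almost everywhere. By Fatou's lemma the last inequality holds with
$f$ in place of $\phi$. Let $K\to\infty$ and then $R\to\infty$.
\end{proof}

In the next two lemmas we assume \eqref{range}. Put
$$
(p_{1},q_{1})=\Big(\frac{d}{p_{0}}+\frac{1}{q_{0}}\Big)(p_{0},q_{0}),
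\qquad k=p_{1}\vee q_{1}.
$$
Then $d/p_{1}+1/q_{1}=1$, $k\geq d+1$, and \eqref{morrey} holds with
$p_{1},q_{1}$ in place of $p_{0},q_{0}$. Note that $k$ is the power in
the inner integral of the $L_{p_{1},q_{1}}$-norm.

\begin{lemma}\label{lem split}
Let $d<\ell\leq d+1$ and $\nu=k/(k+\ell-d-1)$. If $f\geq0$ is Borel and
$\|f\|_{L_{p_{1},q_{1}}}\leq1$, then $f^{\nu}\leq g+h$, where
$0\leq g\leq f^{\nu}$, $\|g\|_{L_{\ell}}\leq1$, and either $h=h(t)$ with
$\|h\|_{L_{1}(\bR)}\leq1$, or $h=h(x)$ with $\|h\|_{L_{d}(\bR^{d})}\leq1$.
\end{lemma}

\begin{proof}
Let $J$ be the inner integral of $f^{k}$. For the norm \eqref{norm1} put
$e=1$, and for the norm \eqref{norm2} put $e=d$. Define $h$ by
$h^{k+e-d-1}=J$. Since $d/p_{1}+1/q_{1}=1$, the function $h^{e}$ equals
$J^{q_{1}/p_{1}}$ in the first case and $J^{p_{1}/q_{1}}$ in the second.
Hence $\int h^{e}\leq1$. Put $g=f^{\nu}I_{f^{\nu}>h}$. Where
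$0<h<\infty$, the equality $\ell-k/\nu=d+1-k\leq0$ yields
$g^{\ell}\leq f^{k}h^{d+1-k}$, so the inner integral of $g^{\ell}$ is at
most $Jh^{d+1-k}=h^{e}$. Elsewhere that integral is zero.
\end{proof}

\begin{lemma}\label{lem all}
If \eqref{range} holds and $\varepsilon\leq\varepsilon(d,\delta)$, then
every solution satisfies \eqref{regular} with $\beta=\nu$, where
$\nu=\nu(d,\delta,p_{0},q_{0})>1$.
\end{lemma}

\begin{proof}
The measure $\mu(A)=E\int_{0}^{\infty}I_{A}(z_{s})\,ds$ is finite on
bounded sets. We claim that, wherever the solution starts, for Borel
$f\geq0$
\begin{equation}\label{dual}
\int_{Q_{1}}f\,d\mu\leq N(d,\delta)\|f\|_{L_{d+1}}\,\mu(Q_{2}).
\end{equation}
Put $\gamma_{0}'=0$ and, for $i\geq1$,
$$
\gamma_{i}=\inf\{s\geq\gamma'_{i-1}:z_{s}\in\bar Q_{1}\},\qquad
\gamma_{i}'=\inf\{s\geq\gamma_{i}:\langle z_{s}-z_{\gamma_{i}}\rangle=1\}.
$$
By continuity of the path, only finitely many $\gamma_{i}$ are finite.
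The intervals $[\gamma_{i},\gamma_{i}')$ are disjoint, they cover the
time spent in $Q_{1}$, and on them $z_{s}\in Q_{2}$. Let
$\Delta_{i}\leq1$ be their lengths (zero if $\gamma_{i}=\infty$), and put
$$
\pi_{i}=P(\gamma_{i}<\infty),\qquad
V_{i}=E\int_{\gamma_{i}}^{\gamma_{i}'}|b(z_{s})|\,ds.
$$
We have $\|bI_{Q_{2}}\|_{L_{p_{1},q_{1}}}\leq N(d)\varepsilon$. So Lemma
\ref{lem split} with $\ell=d+1$, $\nu=1$, and \eqref{abp} give
$$
V_{i}\leq N(d,\delta)\varepsilon(\pi_{i}+V_{i}).
$$
We require $N(d,\delta)\varepsilon\leq1/3$ and get $V_{i}\leq\pi_{i}/2$.
To justify the absorption, first stop when
$\int_{\gamma_{i}}^{s}|b(z_{r})|\,dr$ reaches $j$, and then let
$j\to\infty$. Next, if $\gamma_{i}<\infty$,
$$
1\leq\sqrt{\Delta_{i}}
+\Big|\int_{\gamma_{i}}^{\gamma_{i}'}\sigma(z_{s})\,dw_{s}\Big|
+\int_{\gamma_{i}}^{\gamma_{i}'}|b(z_{s})|\,ds.
$$
Taking expectations, we get
$\pi_{i}\leq N(\pi_{i}E\Delta_{i})^{1/2}+\pi_{i}/2$, that is,
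$\pi_{i}\leq NE\Delta_{i}$. By \eqref{abp} the left-hand side of
\eqref{dual} is at most $N\|f\|_{L_{d+1}}\sum_{i}\pi_{i}$. Since
$\sum_{i}E\Delta_{i}\leq\mu(Q_{2})$, the claim follows.

By \eqref{dual}, translations, and Remark \ref{rem scale}, $\mu$ has a
density $G$ such that
$$
\dashnorm G\|_{L_{(d+1)/d}(Q_{r}(z'))}\leq
N(d,\delta)\dashint_{Q_{2r}(z')}G\qquad\text{for all }z'\text{ and }r\leq1.
$$
Gehring's lemma says that a nonnegative function with this property is
locally summable to a power greater than $(d+1)/d$, which depends only
on $d$ and the constant. See \cite[Proposition 1.3]{GS}, or \cite{ZG}
for balls in a metric space with a doubling measure. Hence there is
$\ell=\ell(d,\delta)\in(d,d+1)$ such that $\int|g|\,d\mu<\infty$ for all
$g\in L_{\ell}$ with compact support.

Apply Lemma \ref{lem split} with this $\ell$, for which $\nu>1$, to a
small multiple of $|b|I_{Q_{R}}$. The resulting $g$ is integrable along
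the path (a.s.), as we have just shown. So is $h$, on finite time
intervals. This is obvious for $h(t)$, and for $h(x)$ it follows from
\eqref{abp} after stopping. Since $R$ is arbitrary, we obtain
\eqref{regular}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm unique}]
The solution is regular: in case (i) by Lemma \ref{lem all}, in case (a)
as noted after \eqref{regular}, and in case (b) by Lemma \ref{lem ito}.
Now apply Lemma \ref{lem regular}.
\end{proof}

\begin{theorem}\label{thm markov}
The laws $P_{z}$ form a strong Markov process with strong Feller
resolvent. For all $z$ and $T$, with $N=N(d,\delta,p_{0},q_{0},\beta_{0})$,
\begin{equation}\label{drift}
E_{z}\int_{0}^{T}|b(z_{s})|\,ds\leq N\varepsilon\big(\sqrt T+T/\rho_{0}\big).
\end{equation}
\end{theorem}

\begin{proof}
The strong Markov property is \eqref{markov}. Let $f$ be bounded and
Borel, and let $\lambda$ be as in the proof of Lemma \ref{lem regular}.
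That proof and Theorem \ref{thm pde} show that the functions
$R_{\lambda}(fI_{Q_{j}})$, $j\geq1$, are equicontinuous. Hence their
pointwise limit $R_{\lambda}f$ is continuous. For any other $\lambda'>0$
use $R_{\lambda'}f=R_{\lambda}\big(f+(\lambda-\lambda')R_{\lambda'}f\big)$.

The dilation in Remark \ref{rem scale} preserves regularity. By Lemma
\ref{lem regular}, the dilated solution therefore satisfies
\eqref{krylov} with $\rho_{0}=1$. Take $T=1$ there, and for $f$ take the
absolute value of the dilated drift. This gives
$E_{z}\int_{0}^{r^{2}}|b(z_{s})|\,ds\leq N\varepsilon r$ for
$r\leq\rho_{0}$, and \eqref{drift} follows by the Markov property.
\end{proof}

\begin{remark}
In the notation of \cite{Kr}, estimate \eqref{drift} implies
${\sf b}_{\rho_{b}}\leq N\varepsilon(1+1/\rho_{a})$. This gives the bound
${\sf b}_{\rho_{b}/2}\leq m_{b}$ of Theorem 3.16 there, once
$\varepsilon$ is allowed to depend on $\rho_{a}$, as it is in \cite{Kr}.
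\end{remark}

\begin{remark}
Conditional uniqueness in \cite{RZ} and \cite{Ki}, like property (a),
asks for estimates of expectations for a whole space of functions.
Lemma \ref{lem regular} asks only that one function, $|b|^{\beta_{0}'}$,
be locally integrable along almost every path.
\end{remark}

\section{The parabolic equation with truncated drift}\label{sec pde}

In this section we prove Theorem \ref{thm pde}. We start from the
weighted estimate of Dong and Kim (\cite[Theorem 6.3]{DK}, with equal
powers of summability and a weight depending on all the variables).

{\em Let $\ell\in(1,\infty)$ and $K\geq1$. There are positive
$\theta,\lambda_{0},N$, depending only on $d,\delta,\ell,K$, with the
following property. Suppose that \eqref{vmo} holds for $r\leq1$, that
$\lambda\geq\lambda_{0}$, and that $\psi$ is a weight whose Muckenhoupt
$A_{\ell}$-constant with respect to the cylinders $Q_{r}(z)$ is at most
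$K$. Then
\begin{equation}\label{dk}
\int\big(|\partial_{t}v|+|D^{2}v|+\sqrt\lambda|Dv|+\lambda|v|\big)^{\ell}
\psi\,dz\leq N\int|\lambda v-\cL_{0}v|^{\ell}\psi\,dz
\end{equation}
whenever the left-hand side is finite.}

With $\psi=1$ and $\ell=d+3$, the method of continuity shows that
$\lambda-\cL_{0}:W\to L_{d+3}$ is invertible. Below we write
$$
\alpha=\kappa/(d+3)<1,\qquad U=|\partial_{t}u|+|D^{2}u|+|Du|+|u|.
$$
We use without comment that the average of a nonnegative function over
a cylinder is at most $N(d)$ times the supremum of its averages over
cylinders of any fixed smaller radius.

\begin{lemma}\label{lem nodrift}
Let $\alpha\leq\beta<\kappa$. If $\theta$ is small enough and $\lambda$
is large enough, depending only on $d,\delta,\kappa,\beta$, then for
$u\in W$
$$
[MU]_{\beta}\leq N[U]_{\beta}\quad\text{and}\quad
[U]_{\beta}\leq N[\lambda u-\cL_{0}u]_{\beta}.
$$
\end{lemma}

\begin{proof}
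Put $\ell=\kappa/\beta\in(1,d+3]$. By translation it suffices to
estimate averages over $Q_{r}$, $r\leq1$. On $Q_{r}$ we have
$MU\leq M(UI_{Q_{2r}})+Nr^{-\beta}[U]_{\beta}$. So the first inequality
follows from the Hardy--Littlewood theorem in $L_{\ell}$.

For the second take $\psi=(r\vee\langle z\rangle)^{-d-1}$. As
$|Q_{R}|=N(d)R^{d+2}$, this is an $A_{1}$-weight with a constant
depending only on $d$. Since $\kappa>1$, for any $g$
$$
\int_{Q_{2}}|g|^{\ell}\psi\,dz\leq
N\sum_{j\geq0,\ 2^{j}r\leq4}2^{j}r\dashint_{Q_{2^{j}r}}|g|^{\ell}
\leq Nr^{1-\kappa}[g]_{\beta}^{\ell},
$$
whereas $\int_{Q_{r}}|g|^{\ell}\psi\,dz=N(d)\,r\dashint_{Q_{r}}|g|^{\ell}$.
Apply \eqref{dk} to $v=\zeta u$, where $\zeta\in C_{0}^{\infty}(Q_{2})$
is fixed and $\zeta=1$ on $Q_{1}$. Multiplying by $r^{\kappa-1}$ and
taking the supremum over all cylinders, we get
$$
\big[|\partial_{t}u|+|D^{2}u|+\sqrt\lambda|Du|+\lambda|u|\big]_{\beta}
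\leq N[\lambda u-\cL_{0}u]_{\beta}+N\big[|Du|+|u|\big]_{\beta}.
$$
The last term is finite, because $u$ and $Du$ are bounded. For large
$\lambda$ it is absorbed into the left-hand side.
\end{proof}

\begin{lemma}\label{lem pointwise}
Let $1<\beta<\kappa$, $u\in W$, and $h>0$. Then $|u|\leq N[U]_{\beta}$,
and at every point
\begin{equation}\label{hedberg}
|Du|\leq N\min\big(hMU,\ h^{1-\alpha}[U]_{\alpha}\big)
+Nh^{1-\beta}[U]_{\beta}.
\end{equation}
The functions $u\in W$ with $[U]_{\beta}\leq1$ are equicontinuous.
\end{lemma}

\begin{proof}
We have $u(z)=\int\Gamma(z')(u-\partial_{t}u-\Delta u)(z+z')\,dz'$, where
$$
\Gamma(t,x)=(4\pi t)^{-d/2}e^{-t-|x|^{2}/(4t)}I_{t>0}.
$$
For $j=0,1$,
$$
|D^{j}\Gamma(z')|\leq N\langle z'\rangle^{-d-j}e^{-\langle z'\rangle/2}
\leq N\int_{\langle z'\rangle}^{\infty}r^{-d-j-1}e^{-r/4}\,dr.
$$
By Fubini's theorem,
$$
|D^{j}u(z)|\leq N\int_{0}^{\infty}r^{1-j}e^{-r/4}
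\Big(\dashint_{Q_{r}(z)}U\Big)\,dr.
$$
The average is at most $N(r\wedge1)^{-\beta}[U]_{\beta}$. Since
$\beta<2$, this bounds $u$. Since $\beta>1$, for $j=1$ it bounds the
integral over $r>h$ by $Nh^{1-\beta}[U]_{\beta}$. For $r<h$ we bound the
average by $MU(z)$ or by $N(r\wedge1)^{-\alpha}[U]_{\alpha}$, and arrive
at \eqref{hedberg}.

Finally, for $h\leq1$ split $\Gamma$ by a smooth cutoff into a part
supported in $Q_{h}$ and a part vanishing in $Q_{h/2}$. As above, the
first contributes at most $Nh^{2-\beta}[U]_{\beta}$ to $u$. The second
is smooth with rapidly decreasing derivatives, so its contribution has
Lipschitz constant at most $N(h)[U]_{\beta}$. This gives equicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm pde}]
Let $u\in W$ and $f=\lambda u-\cL_{n}u$, so that
$\lambda u-\cL_{0}u=f+b_{n}^{i}D_{i}u$. At each point where $b\neq0$ take
$h=\varepsilon/|b|$ in \eqref{hedberg}. Then
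$$
|b|\,|Du|\leq N\varepsilon\big(MU+\varepsilon^{-\beta}|b|^{\beta}[U]_{\beta}\big).
$$
By \eqref{holder} and Lemma \ref{lem nodrift},
$[U]_{\beta}\leq N[f]_{\beta}+N\varepsilon[U]_{\beta}$. Here
$[U]_{\beta}\leq N\|U\|_{L_{d+3}}<\infty$, so for small $\varepsilon$
\begin{equation}\label{apriori}
[U]_{\beta}\leq N[f]_{\beta}.
\end{equation}
In particular, $\lambda-\cL_{n}:W\to L_{d+3}$ is injective. It differs
from the invertible operator $\lambda-\cL_{0}$ by a compact one, because
$b_{n}$ is bounded and has compact support. By the Fredholm alternative
it is invertible. The first bound in \eqref{key} and the equicontinuity
follow from \eqref{apriori} and Lemma \ref{lem pointwise}.

It remains to bound the gradient. Since
$|b_{n}|\leq n^{1-\alpha}|b|^{\alpha}$, we have
$[b_{n}]_{\alpha}\leq n^{1-\alpha}\varepsilon^{\alpha}$ by
\eqref{holder}. Lemma \ref{lem nodrift}, with $\alpha$ in place of
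$\beta$, gives
$$
[U]_{\alpha}\leq N\sup|f|+Nn^{1-\alpha}\varepsilon^{\alpha}\sup|Du|.
$$
Insert this and \eqref{apriori} into \eqref{hedberg} with $h=1/n$:
$$
\sup|Du|\leq N\varepsilon^{\alpha}\sup|Du|+Nn^{\beta-1}\sup|f|.
$$
As $Du$ is bounded, for small $\varepsilon$ this is the second bound in
\eqref{key}.
\end{proof}

\end{document}
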